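\documentclass{article}
\usepackage[british]{babel}
\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\dfn}[1]{{\bfseries\itshape #1\/}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}[1]{\mathrm{pr}_{#1}}
\newcommand{\ple}[1]{\langle #1\rangle}

\title{A short proof of the characterisation\\ of elementary fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fibration with finite products is elementary when it interprets equality by left adjoints to reindexing along parametrised diagonals, subject to Frobenius Reciprocity and the Beck--Chevalley Condition. Emmenegger, Pasquali and Rosolini showed that this is equivalent to five other conditions, one of which is phrased in terms of transport along proofs of equality.

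We give a short, self-contained proof of their theorem. It rests on one formula, which shows that strict productive transporters amount to the existence half of a universal property, and on one equivalence of categories, from which Frobenius Reciprocity and the Beck--Chevalley Condition follow together.
\end{abstract}

\section{Introduction}

There are two familiar ways to say that a predicate $\I(x,x')$ is an equality. Lawvere~\cite{Law70} asks that it come from a left adjoint to the operation which identifies the two variables; in the form given in~\cite[3.4.1]{Jac99}, this is the notion of elementary fibration. Traditional logic asks instead that $\I$ be reflexive and that $A(x)$ and $\I(x,x')$ entail $A(x')$. When the fibres are posets, the two agree as soon as equality on a product is computed componentwise, see~\cite{EPRdoc}.

When the fibres are categories, the entailments become arrows and have to satisfy equations. Emmenegger, Pasquali and Rosolini identified the appropriate structure, that of \emph{strict productive transporters}, and proved that six conditions on a fibration are equivalent~\cite[Theorem~4.8]{EPR}. (Numbers and comparisons refer throughout to the preprint of July 2020.) Their proof, the only one we know of, has two substantial steps. To get cocartesian arrows from transporters, it develops an auxiliary notion of parametrised carrier and then chases two diagrams over a fourfold product. To return to the definition, it needs Frobenius Reciprocity and the Beck--Chevalley Condition for left adjoints of the form
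\begin{equation}\label{informal}
A(y,x)\longmapsto A(y,x)\wedge\I(x,x').
\end{equation}
That verification is left to the reader, with a hint about equality on $X\times X$.

In the present proof the first step is a single formula, checked in one line. Parametrised carriers and the diagram chases are not needed. The uniqueness hypothesis plays no part either: strict productive transporters are \emph{equivalent} to the existence half of cocartesianness (Proposition~\ref{ext}).

For the second step we use a different idea. The adjunctions~\eqref{informal} imply that adjoining a variable $x'$ together with a hypothesis $\I(x,x')$ is an equivalence of categories (Lemma~\ref{equiv}). Substituting $x$ for $x'$, and reflexivity for the hypothesis, undoes that operation, so it is an equivalence too. This describes the cocartesian arrows in a form which is visibly stable under the operations behind Frobenius Reciprocity and the Beck--Chevalley Condition. The argument concerns one object $X$ at a time and never mentions equality on a product. It also assumes nothing about the units of the adjunctions~\eqref{informal}, which the statement of the theorem leaves unspecified.

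Several ingredients are borrowed. The theorem and the notions in it are those of~\cite{EPR}; so is the factorisation used in Proposition~\ref{ext}, and formula~\eqref{formula} is a closed form of the arrow constructed there in stages. The translation between adjoints and cocartesian arrows is standard, and we compute with pairs and reflexivity arrows much as Helfer does~\cite{Hel19}. Lemma~\ref{equiv} adapts the usual arguments for symmetry and replacement, cf.~\cite[Lemma~3.4.5]{Jac99}. It also reproves the folklore fact that any natural bijection on hom-sets makes a functor full and faithful, see~\cite{nLab} and cf.~\cite[Lemma~A1.1.1]{Joh02}. For indexed posets, the adjunctions~\eqref{informal} are taken as the definition of equality in~\cite{MR13}.

Section~\ref{two} fixes the notation. Section~\ref{three} deals with transporters, and Section~\ref{four} proves the equivalence of categories and the theorem. No result of~\cite{EPR} is assumed.

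\section{Preliminaries}\label{two}

Throughout, $p\colon\E\to\B$ is a cloven fibration \dfn{with finite products}: the base and each fibre $\E_X$ have finite products, and the reindexing functors $f^*$ preserve them. In a fibre we write $\top_X$, $\wedge$, $\pi_1$, $\pi_2$. In the base, $\pr{i_1,\dots,i_k}$ stands for the list of projections $\ple{\pr{i_1},\dots,\pr{i_k}}$, products associate to the left, and $1\times X$ is identified with $X$. An arrow over an identity is \dfn{vertical}. We use freely that $\gamma$ is cartesian whenever $\gamma'$ and $\gamma'\gamma$ are.

Let $\varphi\colon A\to B$ be over $f$. For an arrow $\psi\colon A\to C$ over a composite $gf$, consider the arrows $\bar\psi\colon B\to C$ over $g$ such that $\bar\psi\varphi=\psi$. We say that $\varphi$ \dfn{admits extensions} if there is always at least one, and that $\varphi$ is \dfn{locally epic} if there is always at most one. It is \dfn{cocartesian} if both hold. Each of the three classes contains the isomorphisms and is closed under composition.

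\begin{rem}\label{dict}
Factoring through the cartesian arrow $g^*C\to C$ shows that each of these properties need only be tested for $g=\id$. Thus $\varphi$ is cocartesian exactly when the corresponding vertical arrow $A\to f^*B$ is universal from $A$ to $f^*$. So $f^*$ has a left adjoint $\exists_f$ exactly when $f$ has a cocartesian lift at every $A$, the lifts corresponding to the components of the unit. In that case an arrow $A\to B$ over $f$ is cocartesian exactly when its \dfn{transpose} $\exists_fA\to B$ is invertible.
\end{rem}

\begin{nota}
Let $T$ be in $\E$ and $h\colon pT\to X$ in $\B$. Since reindexing preserves finite products, there is exactly one arrow $T\to\top_X$ over $h$. For the same reason, an arrow $T\to f^*A\wedge g^*B$ over $h$ amounts to two \dfn{components}, $\alpha\colon T\to A$ over $fh$ and $\beta\colon T\to B$ over $gh$. We denote it by $\ple{\alpha,\beta}$; in all our uses $fh$ and $gh$ determine $h$. Clearly $\ple{\alpha,\beta}\tau=\ple{\alpha\tau,\beta\tau}$. In particular, $A\boxtimes B=\pr1^*A\wedge\pr2^*B$ is a product of $A$ and $B$ in $\E$.
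\end{nota}

\section{Transporters}\label{three}

We recall the structure introduced in~\cite[Section~3]{EPR} and determine when it exists.

\begin{dfnt}
A \dfn{loop} on $X$ is an arrow $\partial_X\colon\top_X\to\I_X$ over the diagonal $X\to X\times X$.
\end{dfnt}

Given a loop, every $x\colon pT\to X$ has a \dfn{reflexivity arrow} $\rho_x\colon T\to\I_X$ over $\ple{x,x}$, namely the arrow $T\to\top_X$ over $x$ followed by $\partial_X$. For every $\tau\colon T'\to T$ we have
\begin{equation}\label{refl}
\rho_x\,\tau=\rho_{x\,p(\tau)}.
\end{equation}

\begin{nota}\label{main}
For $Y$ and $X$ in $\B$ and an object $\I_X$ over $X\times X$, put
\[
\begin{aligned}
d&=\pr{1,2,2}\colon Y\times X\to Y\times X\times X,
&\qquad J&=\pr{2,3}^*\I_X,\\
r&=\pr{1,2}\colon Y\times X\times X\to Y\times X,
&L&=r^*(-)\wedge J\colon\E_{Y\times X}\to\E_{Y\times X\times X}.
\end{aligned}
\]
Note that $rd=\id$. The arrows $d$, as $Y$ and $X$ vary, form the class $\Delta$ of \dfn{parametrised diagonals}. A loop $\partial_X\colon\top_X\to\I_X$ gives, for each $A$ over $Y\times X$, an arrow
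\[
\delta^Y_A=\ple{\id_A,\rho_{\pr2}}\colon A\to LA\qquad\text{over }d.
\]
\end{nota}

\begin{dfnt}
\dfn{Strict productive transporters} for $p$ consist of
\begin{enumerate}[label=(\roman*)]
\item a loop $\partial_X$ on each $X$;
\item for each $B$ over each $X$, a \dfn{carrier} $\tr_B\colon\pr1^*B\wedge\I_X\to B$ over $\pr2$, with $\tr_B\,\delta^1_B=\id_B$;
\item for all $X$ and $Y$, a vertical arrow $\chi_{X,Y}\colon\I_X\boxtimes\I_Y\to\I_{X\times Y}$, with $\chi_{X,Y}(\partial_X\boxtimes\partial_Y)=\partial_{X\times Y}$.
\end{enumerate}
In (iii) the product $\I_X\boxtimes\I_Y$ is realised as $\pr{1,3}^*\I_X\wedge\pr{2,4}^*\I_Y$ over $X\times Y\times X\times Y$, and $\top_X\boxtimes\top_Y$ as $\top_{X\times Y}$.
\end{dfnt}

Precomposing the two equations with $\varphi\colon T\to B$ and with the arrow $T\to\top_{X\times Y}$ over $\ple{x,y}$, respectively, we get
\begin{equation}\label{strict}
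\tr_B\ple{\varphi,\rho_{p(\varphi)}}=\varphi,
\qquad
\chi_{X,Y}\ple{\rho_x,\rho_y}=\rho_{\ple{x,y}}.
\end{equation}

\begin{prp}\label{ext}
A choice of a loop on each object of $\B$ underlies strict productive transporters if and only if all the arrows $\delta^Y_A$ admit extensions.
\end{prp}

\begin{proof}
Suppose transporters are given, and let $\varphi\colon A\to B$ be over $d$. Write $a\colon LA\to A$ and $e\colon LA\to\I_X$ for the components of $\id_{LA}$, which lie over $r$ and $\pr{2,3}$. Then $\varphi a$ is over $dr$, and $\chi_{Y\times X,X}\ple{\rho_r,e}$ is over $\ple{\ple{r,\pr2},\ple{r,\pr3}}=\ple{dr,\id}$. So
\begin{equation}\label{formula}
\bar\varphi=\tr_B\ple{\varphi a,\ \chi_{Y\times X,X}\ple{\rho_r,e}}\colon LA\to B
\end{equation}
is well defined and vertical. By \eqref{refl} and \eqref{strict},
\[
\bar\varphi\,\delta^Y_A
=\tr_B\ple{\varphi,\ \chi_{Y\times X,X}\ple{\rho_{\id},\rho_{\pr2}}}
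=\tr_B\ple{\varphi,\rho_d}=\varphi,
\]
which suffices by Remark~\ref{dict}.

Conversely, obtain $\tr_B$ by extending $\id_B$ along $\delta^1_B$ over $\pr2$. For any $C$ over any $S$, the arrow $\id_C\boxtimes\partial_X$ is isomorphic to $\delta^S_{\pr1^*C}$, so it admits extensions. By the symmetry of $\boxtimes$, so does $\partial_X\boxtimes\id_C$. Hence so does
\[
\partial_X\boxtimes\partial_Y=(\id_{\I_X}\boxtimes\partial_Y)(\partial_X\boxtimes\id_{\top_Y}),
\]
and we obtain $\chi_{X,Y}$ by extending $\partial_{X\times Y}$ along it.
\end{proof}

\section{Elementary fibrations}\label{four}

\begin{dfnt}
The fibration $p$ is \dfn{elementary} if each $d^*\colon\E_{Y\times X\times X}\to\E_{Y\times X}$ has a left adjoint $\exists_{Y,X}$ and the following canonical arrows are invertible, for all $A$ over $Y\times X$, $D$ over $Y\times X\times X$ and $g\colon Y'\to Y$:
\begin{description}
\item[Frobenius Reciprocity:] $\exists_{Y,X}(A\wedge d^*D)\to(\exists_{Y,X}A)\wedge D$;
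\item[Beck--Chevalley Condition:] $\exists_{Y',X}(g\times X)^*A\to(g\times X\times X)^*\exists_{Y,X}A$.
\end{description}
\end{dfnt}

These two conditions correspond to two operations on an arrow $\varphi\colon A\to B$ over $d$. Its \dfn{pairing} with a cartesian arrow $\psi\colon D'\to D$ over $d$ is
\[
\varphi\wedge\psi=\ple{\varphi\pi_1,\psi\pi_2}\colon A\wedge D'\to B\wedge D.
\]
Its \dfn{parametrised reindexing} along $g\colon Y'\to Y$ is the unique arrow $\varphi^g$ over the parametrised diagonal $Y'\times X\to Y'\times X\times X$ such that the square
\[
\xymatrix@C=4em{
(g\times X)^*A\ar[r]\ar[d]_{\varphi^g}&A\ar[d]^{\varphi}\\
(g\times X\times X)^*B\ar[r]&B}
\]
commutes, the horizontal arrows being cartesian lifts. A class of arrows over $\Delta$ is \dfn{pairable} if it is closed under the first operation, and \dfn{product-stable} if it is closed under the second.

Since $rd=\id$, the cartesian arrow $r^*A\to A$ has a unique section $\sigma_A\colon A\to r^*A$ over $d$, and $\sigma_A$ is cartesian. Given a loop $\partial_X$, let $\Xi(\partial_X)$ be the class of arrows obtained from it by a parametrised reindexing along some $Y\to1$, followed by pairing with some $\sigma_A$. This is the class $\Xi^{\pr1}_{\pr{1,1}}(\partial_X)$ of~\cite{EPR}. The first operation gives the arrow $\top_{Y\times X}\to J$ induced by $\rho_{\pr2}$, and the second then gives $\ple{\id_A,\rho_{\pr2}}$. Hence, \emph{up to vertical isomorphisms, the arrows in $\Xi(\partial_X)$ are the arrows $\delta^Y_A$}, for $Y$ in $\B$ and $A$ over $Y\times X$.

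\medskip
Our main tool is the following category. With the data of Notation~\ref{main}, let $\K$ have the same objects as $\E_{Y\times X\times X}$, and as arrows $C\to D$ the vertical arrows $k\colon C\wedge J\to D\wedge J$ such that $\pi_2k=\pi_2$. Via $k\mapsto\pi_1k$, these correspond to the vertical arrows $C\wedge J\to D$. So $\K$ is the simple slice over $J$ of~\cite[Section~1.3]{Jac99}: its arrows are proofs which may use the hypothesis $\I_X(x,x')$. There is a functor
\[
W\colon\E_{Y\times X}\to\K,\qquad WA=r^*A,\qquad Wf=Lf.
\]

\begin{lem}\label{equiv}
Let $\I_X$ be an object over $X\times X$ such that $L$ is left adjoint to $d^*$ for every $Y$. Then $W$ is an equivalence for every $Y$.
\end{lem}

\begin{proof}
\emph{$W$ is full and faithful.} The adjunction and $d^*r^*\cong\mathrm{Id}$ give a bijection
\[
N\colon\E_{Y\times X}(A,B)\cong\E_{Y\times X\times X}(LA,r^*B)\cong\K(WA,WB)
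\]
natural in $A$ and $B$. With $\beta_A=N(\id_A)$, naturality gives $N(f)=Wf\circ\beta_A=\beta_B\circ Wf$. Taking $f=N^{-1}(\id_{WA})$ shows that $\beta_A$ is invertible. So $f\mapsto Wf=N(f)\circ\beta_A^{-1}$ is a bijection.

\emph{$W$ is essentially surjective.} The involution $s=\pr{1,3,2}$ of $Y\times X\times X$ satisfies $sd=d$. Hence $s^*L$ is also left adjoint to $d^*s^*\cong d^*$, and so $L\cong s^*L$. That is, there are vertical isomorphisms
\[
\theta_A\colon\pr{1,2}^*A\wedge J\to\pr{1,3}^*A\wedge s^*J
\]
natural in $A$. Regard $\theta_\top$ as an isomorphism $J\to s^*J$. Naturality at $A\to\top$ says that $\pi_2\theta_A=\theta_\top\pi_2$. Therefore $(\id\wedge\theta_\top^{-1})\theta_A$ is an isomorphism
\[
\pr{1,2}^*A\wedge J\cong\pr{1,3}^*A\wedge J
\]
which commutes with $\pi_2$. This holds for every $Y$. Given $C$ over $Y\times X\times X$, apply it with $Y\times X$ in place of $Y$ and $C$ in place of $A$, to get
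\[
\pr{1,2,3}^*C\wedge\pr{3,4}^*\I_X\cong\pr{1,2,4}^*C\wedge\pr{3,4}^*\I_X.
\]
Reindexing along $\pr{1,2,2,3}\colon Y\times X\times X\to Y\times X\times X\times X$ gives $r^*d^*C\wedge J\cong C\wedge J$, still commuting with $\pi_2$. Thus $W(d^*C)\cong C$ in $\K$.
\end{proof}

\begin{lem}\label{plus}
Let $\I_X$ be as in Lemma~\ref{equiv} and let $\partial_X\colon\top_X\to\I_X$ be any loop. Then, for every $Y$ and every cartesian arrow $\gamma\colon A\to C$ over $d$, the arrow
\[
\gamma^+=\ple{\gamma,\rho_{\pr2}}\colon A\to C\wedge J
\]
is cocartesian.
\end{lem}

\begin{proof}
It is enough to consider the chosen lifts $\gamma_C\colon d^*C\to C$. For $k\colon C\to D$ in $\K$ there is a unique vertical arrow $Vk\colon d^*C\to d^*D$ such that
\[
\gamma_D^+\circ Vk=k\circ\gamma_C^+.
\]
Indeed, the second components of the two sides are $\rho_{\pr2}$ in any case, and the equation $\gamma_D\circ Vk=\pi_1k\gamma_C^+$ between the first components has a unique solution since $\gamma_D$ is cartesian. By uniqueness, $V$ is a functor $\K\to\E_{Y\times X}$, and $VW=d^*r^*\cong\mathrm{Id}$. As $W$ is an equivalence, so is $V$. Consequently $\pi_1k\mapsto\gamma_D\circ Vk=(\pi_1k)\gamma_C^+$ is a bijection from the vertical arrows $C\wedge J\to D$ to the arrows $d^*C\to D$ over $d$. By Remark~\ref{dict}, $\gamma_C^+$ is cocartesian.
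\end{proof}

We can now prove~\cite[Theorem~4.8]{EPR}. The conditions are numbered as they are there. In (vi) we correct the subscript of $\I_X$, which is misprinted as $X\times X$ in the original formula.

\begin{thm}[Emmenegger, Pasquali, Rosolini]\label{mainthm}
For a fibration $p\colon\E\to\B$ with finite products, the following conditions are equivalent.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $p$ is elementary.
\item The arrows in $\Delta$ have all cocartesian lifts, and the class of cocartesian arrows over $\Delta$ is product-stable and pairable.
\item Each $X$ has a cocartesian loop, and the class of cocartesian arrows over $\Delta$ is product-stable and pairable.
\item $p$ has strict productive transporters such that, for each $X$, all arrows in $\Xi(\partial_X)$ are locally epic.
\item Each $X$ has a loop $\partial_X$ such that all arrows in $\Xi(\partial_X)$ are cocartesian.
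\item For each $X$ there is an object $\I_X$ over $X\times X$ such that, for every $Y$, the functor
\[
\pr{1,2}^*(-)\wedge\pr{2,3}^*\I_X\colon\E_{Y\times X}\to\E_{Y\times X\times X}
\]
is left adjoint to $\pr{1,2,2}^*$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Leftrightarrow$(ii) By Remark~\ref{dict}, the left adjoints exist exactly when the cocartesian lifts $\varphi\colon A\to\exists_{Y,X}A$ do. The canonical arrows in Frobenius Reciprocity and in the Beck--Chevalley Condition are by definition the transposes of $\varphi\wedge\psi$ and of $\varphi^g$, where $\psi\colon d^*D\to D$ is the cartesian lift. So they are invertible exactly when $\varphi\wedge\psi$ and $\varphi^g$ are cocartesian.

\smallskip\noindent
(ii)$\Rightarrow$(iii) Lift the diagonal of $X$ at $\top_X$.

\smallskip\noindent
(iii)$\Rightarrow$(v) The arrows in $\Xi(\partial_X)$ arise from the cocartesian arrow $\partial_X$ by a parametrised reindexing and a pairing.

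\smallskip\noindent
(iv)$\Leftrightarrow$(v) The arrows $\delta^Y_A$ are cocartesian exactly when they admit extensions and are locally epic. Apply Proposition~\ref{ext}.

\smallskip\noindent
(v)$\Rightarrow$(vi) The cocartesian arrows $\delta^Y_A\colon A\to LA$ are natural in $A$, since $Lf\circ\delta^Y_A=\ple{f,\rho_{\pr2}}=\delta^Y_B\circ f$ for vertical $f\colon A\to B$. By Remark~\ref{dict} they provide the unit of an adjunction $L\dashv d^*$.

\smallskip\noindent
(vi)$\Rightarrow$(ii) For $Y=1$, the unit at $\top_X$ gives a loop $\top_X\to L\top_X\cong\I_X$, so Lemma~\ref{plus} applies. Every $A$ over $Y\times X$ is the domain of the cocartesian arrow $\sigma_A^+$. Since cocartesian lifts are unique up to vertical isomorphism, every cocartesian arrow over $d$ is, up to such an isomorphism, of the form $\gamma^+$ with $\gamma$ cartesian. Both operations preserve this form:
\[
\gamma^+\wedge\psi\cong(\gamma\wedge\psi)^+,
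\qquad
(\gamma^+)^g\cong(\gamma^g)^+.
\]
In the first case, $\gamma\wedge\psi$ is cartesian because $d^*$ preserves products, and both sides have components $\gamma\pi_1$, $\psi\pi_2$ and $\rho_{\pr2}$, up to their order. In the second case, $\gamma^g$ is cartesian because the other three sides of its defining square are. Moreover $(g\times X\times X)^*$ preserves products, $\pr{2,3}(g\times X\times X)=\pr{2,3}$ and $\pr2(g\times X)=\pr2$, so by~\eqref{refl} both sides have components $\gamma^g$ and $\rho_{\pr2}$.
\end{proof}

\begin{rem}
Condition (vi) does not require the units of the adjunctions to be the arrows $\delta^Y_A$, or to be compatible as $Y$ varies. The proof needs no such requirement because $W$ is defined without reference to a loop, while every loop yields a left inverse $V$ to it, up to isomorphism.
\end{rem}

\end{document}
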